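\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\DTS}{\mathsf{DTS}}
\newcommand{\NT}{\mathsf{NTIME}}
\newcommand{\poly}{\mathrm{poly}}

\title{Alternation-Trading Proofs Without Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An alternation-trading proof of a time-space lower bound for SAT consists of a sequence of rules, called its annotation, and a choice of real exponents. Williams (STACS 2010) proved that the best exponents for a given annotation can be found in polynomial time, using a reduction to linear programming.

We give a direct proof with no linear program. The lines from which a proof can still be completed are cut out by one upper bound on each exponent, and these bounds are computed by reading the annotation once from right to left. The same computation gives a proof, a few lines long, of the theorem of Buss and Williams that the method stops at the exponent $2\cos(\pi/7)$.
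\end{abstract}

\section{Introduction}

The best time lower bounds known for solving SAT in small space play two simulations against each other. A \emph{speedup} shortens a small-space computation at the price of extra quantifiers. A \emph{slowdown}, available only if SAT has a good algorithm, deletes a quantifier at the price of more time. An \emph{alternation-trading proof} is a chain of these steps that ends faster than it began.

For instance, write $\DTS[n^d]$ for time $n^{d+o(1)}$ with space $n^{o(1)}$, and suppose $\NT[n]\subseteq\DTS[n^c]$. One speedup and two slowdowns give
\[
\DTS[n^2]\subseteq(\exists\, n)(\forall\, \log n)\DTS[n]\subseteq(\exists\, n)\DTS[n^c]\subseteq\DTS[n^{c^2}].
\]
For $c<\sqrt2$ this leads to a contradiction, which is the bound of Lipton and Viglas~\cite{LV}. Longer chains reach the golden ratio~\cite{FLvMV} and then $2\cos(\pi/7)\approx1.8019$~\cite{W08}.

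Williams~\cite{W10} made such chains into a formal proof system. His central theorem says that, once the order of the rules is fixed, the best proof can be found in polynomial time. He also showed that the system cannot reach $c=2$, and conjectured that it cannot pass $2\cos(\pi/7)$. Buss and Williams~\cite{BW} proved the conjecture, and Mudigonda and Williams~\cite{MW} later shortened the proof.

\subsection{Main Results}

\noindent\emph{Optimizing an Annotation.} We reprove the central theorem of~\cite{W10}: given an annotation of $\ell$ lines, the best proof following it can be determined to $\ell$ digits in $\poly(\ell)$ time (Theorem~\ref{main}). The original proof builds a linear program with variables for every quantifier block of every line. For each trial value of $c$ it then needs a polynomial-time LP algorithm, such as~\cite{Kha}. We replace both the program and the solver by two formulas, which test a value of $c$ in $O(\ell)$ arithmetic operations and also supply the optimal parameters.

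\smallskip
\noindent\emph{The Limit of the Method.} A short induction on these formulas shows that a proof for $c$ exists exactly when $c<2\cos(\pi/7)$ (Theorem~\ref{limit}). This contains the impossibility of $c=2$ from~\cite{W10}, the theorem of~\cite{BW} for space $n^{o(1)}$, and the exponent of~\cite{W08}.

\subsection{Some Remarks on the Backward Computation}

Read forwards, a speedup poses a dilemma. A larger parameter saves more time now, but it lengthens the input to later slowdowns. Read backwards, the dilemma disappears: the later steps put a cap on the parameter, and up to that cap a larger value is free. So we work backwards, in the manner of Dijkstra's weakest preconditions~\cite{Dij}.

The closest earlier work is~\cite{BW}. Buss and Williams also discard the quantifier lengths, and they summarize balanced parts of a proof by ``achievable pairs.'' Our pairs $(\beta_W;\alpha_W)$ are relatives of theirs, and recurrence~\eqref{rec} resembles their rules for composing pairs. They reach their characterization through several intermediate proof systems and simulations between them. The argument in~\cite{MW} views annotations as Dyck paths and analyzes their possible shapes. What we add is Lemma~\ref{back}, which describes each single step exactly, so that proofs never have to be rearranged or classified.

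\smallskip
\noindent\textbf{Note:} \emph{The paper~\cite{W10} also announces, with proofs deferred, a bound on the time-space product of SAT algorithms and results on QBF, tautologies and multidimensional Turing machines. These are separate theorems and we do not reprove them. Of the product bound we recover only the case of space $n^{o(1)}$.}

\section{Preliminaries}

Machines have random access, and factors $n^{o(1)}$ are ignored. We use classes of the form
\begin{equation}\label{line}
(Q_1\,n^{a_1})^{b_1}\cdots(Q_k\,n^{a_k})^{b_k}\,\DTS[n^d],\qquad Q_i\in\{\exists,\forall\}.
\end{equation}
In stage $i$, a machine for this class guesses $n^{a_i}$ bits in mode $Q_i$. It passes on $n^{b_i}$ bits, selected from its guess and from what it received. A $\DTS[n^d]$ computation decides at the end. Throughout, $n$ is the length of the original input, and we put $b_0=1$. (Our $b_i$ is called $b_{i+1}$ in~\cite{W10}.)

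\subsection{Where the Rules Come From}\label{sound}

The theorems below are statements about exponents and use no facts from complexity theory. This subsection only explains what they mean.

To speed up a $\DTS[n^d]$ computation~\cite{Nep,Kan}, guess $n^x$ equally spaced configurations, universally pick two consecutive ones, and check in time $n^{d-x}$ that the first leads to the second. The check needs only the old input and those two configurations. By complementation, the two quantifiers may also come in the opposite order. For the slowdown, assume $\NT[n]\subseteq\DTS[n^c]$; this holds if SAT is in $\DTS[n^c]$~\cite{FLvMV}. The last stage of~\eqref{line} and the final computation form a nondeterministic or co-nondeterministic computation of time $n^m$, where $m=\max\{b_{k-1},a_k,b_k,d\}$. By padding, they can be replaced by a $\DTS[n^{cm}]$ computation.

Suppose these steps lead from $\DTS[n^a]$ to $\DTS[n^{a'}]$ with $a>a'$, the last step removing a single $\exists$ stage. Then $\NT[n^{a/c}]\subseteq\DTS[n^a]\subseteq\NT[n^{a'/c+o(1)}]$. This violates the nondeterministic time hierarchy~\cite{SFM}, so SAT is not in $\DTS[n^c]$.

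\section{Alternation-Trading Proofs as Stack Computations}

We work in the proof system of~\cite{W10}.

\begin{definition}
Fix $c\ge1$. A \emph{line} is an expression~\eqref{line} with $k\ge0$, alternating quantifiers, $a_i\ge0$, $b_i\ge1$ and $d>0$. An \emph{alternation-trading proof for $c$} is a sequence of lines, each obtained from its predecessor by one of the following rules, where $0<x<d$.

\smallskip
\noindent\textbf{Speedup Rules 0 and 2} (for $k=0$ and $k>0$, respectively): replace $\DTS[n^d]$ by
\[(Q_{k+1}\,n^x)^{\max\{b_k,x\}}(Q_{k+2}\,n^0)^{b_k}\DTS[n^{d-x}].\]
\noindent\textbf{Speedup Rule 1} (for $k>0$): replace $(Q_k\,n^{a_k})^{b_k}\DTS[n^d]$ by
\[(Q_k\,n^{\max\{a_k,x\}})^{\max\{b_k,x\}}(Q_{k+1}\,n^0)^{b_k}\DTS[n^{d-x}].\]
\noindent\textbf{Slowdown Rule} (for $k>0$): replace $(Q_k\,n^{a_k})^{b_k}\DTS[n^d]$ by $\DTS[n^{c\cdot\max\{b_{k-1},a_k,b_k,d\}}]$.
\end{definition}

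\noindent\textbf{Normal Form and Annotations.} A proof with at least two lines is in \emph{normal form} if it starts at $\DTS[n^a]$, ends at $\DTS[n^{a'}]$ with $a'\le a$, and has $k>0$ on all other lines. Its \emph{annotation} is the word with a $1$ for each speedup and a $0$ for each slowdown. As in~\cite{W10}, we consider normal form proofs, and a $1$ stands for Rule 0 or Rule 1. We return to Rule 2 in Section~\ref{results}. A binary word is \emph{balanced} if it has equally many ones and zeros, and no prefix has more zeros than ones.

\smallskip
\noindent\textbf{States and Moves.} A \emph{state} of height $k\ge1$ is a vector $(b_1,\dots,b_k;d)$ of positive reals. States of equal height are compared coordinatewise. There are two moves, in which the dots stand for entries that do not change:
\begin{align*}
\text{move }1:&&(\dots,b;\,d)&\longrightarrow(\dots,\max\{b,x\},\,b;\ d-x)\qquad(0\le x<d),\\
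\text{move }0:&&(\dots,b',b;\,d)&\longrightarrow(\dots,b';\ c\cdot\max\{b',b,d\}).
\end{align*}
A \emph{run} of a word $W$ performs the moves named by its letters, in order.

\begin{lemma}\label{stack}
The annotation of a normal form proof is $W0$ for some nonempty balanced word $W$. For such $W$, the normal form proofs with annotation $W0$ and first line $\DTS[n^a]$ correspond to the runs of $W$ that start at $(1;a)$, have every $x>0$, and end at a state $\le(a/c;\,a/c)$.
\end{lemma}

\begin{proof}
Every rule preserves the inequalities $a_i\le b_i$, so $a_k$ may be dropped from the maximum in the Slowdown Rule. Represent a line with $k>0$ by $(b_1,\dots,b_k;d)$. Then Rule 1 is move 1, and a slowdown with $k>1$ is move 0. The first step uses Rule 0 and produces $(\max\{1,x\},1;\,a-x)$, which is move 1 applied to $(1;a)$. The last step is a slowdown from some $(b;d)$ and gives $a'=c\max\{b,d\}$. So $a'\le a$ says that $(b;d)\le(a/c;\,a/c)$. Finally, the height starts at $1$, stays positive, and is back at $1$ before the last step. This says that $W$ is balanced.
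\end{proof}

\subsection{Reading an Annotation Backwards}

Define two maps on states:
\[
\boxed{\;\begin{aligned}
P_1(\dots,B',B;\,D)&=(\dots,\min\{B',B\};\ D+B'),\\
P_0(\dots,B;\,D)&=(\dots,\min\{B,D/c\},\,D/c;\ D/c).
\end{aligned}\;}
\]
For a word $W=w_1\cdots w_m$, let $P_W=P_{w_1}\circ\cdots\circ P_{w_m}$.

\begin{lemma}\label{back}
Some run of $W$ leads from $s$ to a state $\le t$ if and only if $s\le P_W(t)$. In that case there is such a run with every $x>0$.
\end{lemma}

\begin{proof}
By induction on the length of $W$, it suffices to treat one letter.

Move 0 takes $(\dots,b',b;d)$ to a state $\le(\dots,B;D)$ exactly when the dotted entries obey their bounds, $b'\le B$, and $b',b,d\le D/c$. This is the condition $s\le P_0(t)$.

If move 1 takes $(\dots,b;d)$ to a state $\le(\dots,B',B;D)$, then $b\le\min\{B',B\}$ and $d\le D+x\le D+B'$. So $s\le P_1(t)$. Conversely, if $s\le P_1(t)$, choose $x=dB'/(D+B')$. Then $0<x<d$, $x\le B'$ and $d-x\le D$, so the move ends at a state $\le t$.
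\end{proof}

For balanced $W$, write
\[(\beta_W;\alpha_W)=P_W(1;1).\]
Both numbers are positive and depend on $c$. We can now prove the main theorem. The statement in~\cite{W10} is the case $p=\ell$ of part (b).

\begin{theorem}\label{main}
Let $W0$ be an annotation of $\ell$ lines, with $W$ nonempty and balanced.
\begin{enumerate}
\item[(a)] There is a normal form proof for $c$ with this annotation if and only if $\alpha_W\ge c$. The values $c\ge1$ with this property form an interval $[1,c_W]$.
\item[(b)] Given $W$ and $p$, one can compute in $\poly(\ell,p)$ time a rational $c$ with $c_W-10^{-p}\le c\le c_W$, together with a proof for $c$ that has this annotation.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The maps $P_0$ and $P_1$ commute with multiplication by positive scalars. By Lemmas~\ref{stack} and~\ref{back}, a proof starting at $\DTS[n^a]$ therefore exists exactly when
\[(1;a)\le P_W(a/c;\,a/c)=(a/c)\cdot(\beta_W;\alpha_W).\]
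The first coordinate holds for all large $a$, and the second says $\alpha_W\ge c$.

The number $\alpha_W$ is built from $1$ by sums, minima and divisions by $c$. So $\alpha_W-c$ is continuous and strictly decreasing in $c$. At $c=1$ it is positive, because $P_0$ then preserves $D$ and $P_1$ increases it. Neither map more than doubles the largest coordinate, so $\alpha_W\le2^\ell$. Hence $\alpha_W-c$ has a unique zero $c_W$, which lies in $(1,2^\ell]$.

(b) Bisect $[1,2^\ell]$ a total of $\ell+4p$ times using the test $\alpha_W\ge c$, and output the left endpoint. A trial value $c=u/v$ has $O(\ell+p)$ bits, and testing it takes $O(\ell)$ arithmetic operations. After $j$ letters, every coordinate is an integer multiple of $u^{-j}$ and is at most $2^j$. So all numbers have polynomially many bits.

To write down the proof, take any rational $N\ge1/\beta_W$ of polynomial size, for instance $N=1/\beta_W$. Start from $a=N\alpha_W$ and follow the run of Lemma~\ref{back} towards $t=(N;N)$. At every step the time exponent equals its bound. Thus each speedup uses $x=NB'$, where $B'$ is the entry that $P_1$ added to $D$ at that letter when computing $P_W(1;1)$. The last line has exponent $cN\le a$.
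\end{proof}

\noindent\textbf{An Example.} Take the annotation $1100100$, so that $W=110010$, and let $\sqrt2\le c\le2$. Reading $W$ from the right gives
\begin{align*}
(1;1)&\overset{0}{\mapsto}\left(\tfrac1c,\tfrac1c;\tfrac1c\right)
\overset{1}{\mapsto}\left(\tfrac1c;\tfrac2c\right)
\overset{0}{\mapsto}\left(\tfrac1c,\tfrac2{c^2};\tfrac2{c^2}\right)
\overset{0}{\mapsto}\left(\tfrac1c,\tfrac2{c^3},\tfrac2{c^3};\tfrac2{c^3}\right)\\
&\overset{1}{\mapsto}\left(\tfrac1c,\tfrac2{c^3};\tfrac4{c^3}\right)
\overset{1}{\mapsto}\left(\tfrac2{c^3};\tfrac1c+\tfrac4{c^3}\right).
\end{align*}
The test is $c^4\le c^2+4$, so $c_W=1.6004\ldots$. With $N=c^3/2$ we get $a=c^2/2+2$ and the parameters $c^2/2,\ 1,\ c^2/2$. This is the proof found by computer in~\cite{W10}.

\subsection{Results on All Annotations}\label{results}

First we dispose of Rule 2. It takes $(\dots,b;d)$ to $(\dots,b,\max\{b,x\},b;\,d-x)$, which is move 1 with parameter $0$ followed by move 1 with parameter $x$. Lemma~\ref{back} allows the parameter $0$. So a normal form proof that uses Rule 2 still forces $\alpha_W\ge c$ for some nonempty balanced $W$.

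Next, every nonempty balanced word factors as $W=1U0V$ with $U$ and $V$ balanced, possibly empty. For the empty word, $\alpha=\beta=1$. Put
\[y_V=\min\{\beta_V,\alpha_V/c\}.\]
Then $P_{0V}(1;1)=(y_V,\alpha_V/c;\,\alpha_V/c)$. Since $U$ is balanced, $P_U$ acts only on the last two coordinates, and it turns them into $(\alpha_V/c)\cdot(\beta_U;\alpha_U)$. Applying $P_1$ gives
\begin{equation}\label{rec}
\alpha_W=y_V+\alpha_U\alpha_V/c,\qquad\beta_W=\min\{y_V,\ \beta_U\alpha_V/c\}.
\end{equation}

Let $\rho=2\cos(\pi/7)$. It is the only root of $c^3-c^2-2c+1$ that exceeds $1$.

\begin{theorem}[\cite{W08,BW}]\label{limit}
Let $c>1$. There is a normal form proof for $c$, with Rule 2 allowed, if and only if $c<\rho$.
\end{theorem}

\begin{proof}
Let $c\ge\rho$. We show by induction that every nonempty balanced $W=1U0V$ satisfies
\[\beta_W\le1/c\qquad\text{and}\qquad\alpha_W+\beta_W\le c.\]
This gives $\alpha_W<c$, so no proof exists. We have $y_V\le1/c$ and $y_V+\alpha_V\le c$: for nonempty $V$ by induction, and for empty $V$ because $1/c+1\le c$. In particular $\beta_W\le y_V\le1/c$. If $U$ is nonempty, then~\eqref{rec} and induction give
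\[\alpha_W+\beta_W\le y_V+(\alpha_U+\beta_U)\,\alpha_V/c\le y_V+\alpha_V\le c.\]
If $U$ is empty, then
\[\alpha_W+\beta_W\le2y_V+\frac{\alpha_V}{c}\le2y_V+\frac{c-y_V}{c}\le1+\frac2c-\frac1{c^2}\le c.\]
The last inequality is $c^3-c^2-2c+1\ge0$.

Now let $1<c<\rho$, so that $1/(c-1)>c-1/c$. We use the annotations of~\cite{W08}. For $V=(10)^k$, induction on $k$ with~\eqref{rec} and $c<2$ gives $\alpha_V\ge1$, $y_V=1/c$ and $\alpha_{10V}=(1+\alpha_V)/c$. Hence $\alpha_V\to1/(c-1)$ as $k\to\infty$. Fix such a $V$ with $\alpha_V=c-1/c+\eta$ for some $\eta>0$. If $U$ is balanced and $\alpha_U\le c$, then
\[\alpha_{1U0V}=\alpha_U+\frac{c-\alpha_U}{c^2}+\frac{\eta\,\alpha_U}{c}\ge\Bigl(1+\frac\eta c\Bigr)\alpha_U.\]
So iterating $U\mapsto1U0V$ from the empty word eventually yields a word $W$ with $\alpha_W>c$.
\end{proof}

When $\alpha_W>c$, the proof built in Theorem~\ref{main} has $a>a'$. By Section~\ref{sound}, we recover the result of~\cite{W08} that SAT is not in $\DTS[n^c]$ for any $c<\rho$.

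\section{Discussion}

The linear programs of~\cite{W10} can be solved by inspection because the backward image of a box, under either rule, is again a box. We end with two questions.

\begin{enumerate}
\item \emph{Handle polynomial space as directly.} With space $n^e$, each speedup also pays for the size of a configuration, so Lemma~\ref{back} does not apply as stated. Buss and Williams~\cite{BW} analyze that system with the help of a computer. Is there a short description of its optimum? This would also clarify whether the rules yield the product bound announced in~\cite{W10} for every $e$.

\item \emph{Test new rules against the invariant.} For $c\ge\rho$, the only obstacle is the pair of inequalities $\beta\le1/c$ and $\alpha+\beta\le c$. Can one find a sound rule that breaks either of them?
\end{enumerate}

\end{document}
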